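\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\twr}{twr}

\begin{document}

\title{Off-diagonal hypergraph Ramsey numbers by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the Fox--He bound
$r_3(K_4^-,K_n)\geq 2^{\Omega(n\log n)}$. Take $\Theta(\log n)$ independent
random tournaments and color a triple red if it is cyclic in more than two
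thirds of them. The only tool in the analysis is the bounded differences
inequality. The same argument proves the sharp bounds in higher uniformity
that Mulrenin and Pohoata, and independently Bai, Hu, Liu, and Wang, obtained
with hypergraph containers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For $k$-uniform hypergraphs $G$ and $H$, the Ramsey number $r_k(G,H)$ is the
smallest $N$ for which one cannot color the $k$-subsets of $[N]$ red and blue
while avoiding both a red $G$ and a blue $H$. In the \emph{off-diagonal}
problem, $G$ is fixed and $H$ is the complete $k$-graph $K_n$ with
$n\to\infty$. For graphs these numbers are polynomial in $n$, and
Brada\v{c}~\cite{Bradac} recently determined $r_2(K_s,K_n)$ up to
polylogarithmic factors. For $k\geq3$, they can grow exponentially even when
$G$ has only three edges. In what follows, $n$ is large and implicit constants
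may depend on every fixed parameter.

The basic example is $K_4^-$, the $3$-graph with four vertices and three edges.
In 1972, Erd\H{o}s and Hajnal~\cite{EH72} showed that
\[
    2^{\Omega(n)}\leq r_3(K_4^-,K_n)\leq 2^{O(n\log n)}.
\]
Fox and He closed this gap almost fifty years later.

\begin{theorem}[Fox--He~\cite{FH21}]
\label{thm:k4}
    $r_3(K_4^-,K_n)\geq 2^{\Omega(n\log n)}$.
\end{theorem}

Erd\H{o}s and Hajnal obtained their lower bound by coloring the cyclic
triangles of a random tournament red. We know of three earlier proofs of
Theorem~\ref{thm:k4}. Each builds an auxiliary structure, labels pairs of
vertices randomly by its elements, and then counts the labelings that make a
given set blue. Fox and He use a random graph of large girth and an entropy
argument. Mulrenin and Pohoata~\cite{MP26} use a digraph on the flags of a
projective plane, a point-line incidence bound, and the hypergraph container
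theorem. Bai, Hu, Liu, and Wang~\cite{BHLW26} use a random hypergraph with its
short cycles deleted, supersaturation, and again containers.

Our proof needs neither an auxiliary structure nor a counting lemma. We run the
Erd\H{o}s--Hajnal construction $\Theta(\log n)$ times and let the copies vote.
Among $n$ given vertices, we expect to find $\Omega(n^2)$ triples, no two
sharing a pair, that are cyclic in \emph{every} copy. Turning one of them blue
takes $\Omega(\log n)$ arc reversals. Hence a typical outcome is at Hamming
distance $\Omega(n^2\log n)$ from every outcome in which the $n$ vertices form
a blue clique, and concentration of measure finishes the proof.

Two ingredients are borrowed from other problems. The two-thirds threshold
comes from the triangle-free graph of Erd\H{o}s~\cite{Erdos66}, in which binary
strings are adjacent when they differ in more than two thirds of their
coordinates. Combining isolated copies of a subgraph with a martingale
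inequality is the device used by Bollob\'as~\cite{Bollobas88} for the chromatic
number of random graphs; see also~\cite[Chapter~7]{AS}.

The proof extends to higher uniformity with almost no change. The first
extension concerns the following function from~\cite{EH72}.

\begin{definition}
    We write $r_k(s,t;n)$ for the smallest $N$ such that, however the
    $k$-subsets of $[N]$ are colored red and blue, some $s$ vertices carry at
    least $t$ red edges or some $n$ vertices carry only blue edges.
\end{definition}

Mubayi and Suk~\cite{MS20a} placed $r_k(k+1,3;n)$ between $2^{\Omega(n^{k-2})}$
and $2^{O(n^{k-2}\log n)}$. Their upper bound is the truth, by the following
theorem, whose case $k=3$ is Theorem~\ref{thm:k4}.

\begin{theorem}[\cite{BHLW26,MP26}]
\label{thm:three}
    If $k\geq3$ is fixed, then $r_k(k+1,3;n)\geq 2^{\Omega(n^{k-2}\log n)}$.
\end{theorem}

The second extension concerns the \emph{half-graph} $B^{(k)}$. Given disjoint
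$(k-1)$-sets $S,T$ and a vertex $s_*\in S$, its edges are $T\cup\{s_*\}$ and
the sets $S\cup\{t\}$ with $t\in T$. Thus $B^{(3)}=K_4^-$. Mubayi and
Suk~\cite{MS18} proved $2^{\Omega(n)}\leq r_k(B^{(k)},K_n)\leq (n!)^{k-1}$, and
here too the upper bound has the right exponent up to a constant factor.

\begin{theorem}[\cite{BHLW26,MP26}]
\label{thm:half}
    If $k\geq3$ is fixed, then $r_k(B^{(k)},K_n)\geq 2^{\Omega(n\log n)}$.
\end{theorem}

For completeness, we also record what Theorem~\ref{thm:three} gives when it is
fed into the stepping-up lemmas of~\cite{MS20a}. This deduction is the same as
in~\cite{MP26}. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

\begin{theorem}[\cite{BHLW26,MP26}]
\label{thm:tower}
    If $k\geq6$ and $4\leq t\leq k-2$ are fixed, then
    \[
        r_k(k+1,t;n)\geq
        \begin{cases}
            \twr_{t-1}\bigl(\Omega(n^{k-t+1}\log n)\bigr)
                & \text{if $k-t$ is even},\\
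            \twr_{t-1}\bigl(\Omega(n^{(k-t+1)/2}\log n)\bigr)
                & \text{if $k-t$ is odd}.
        \end{cases}
    \]
\end{theorem}

With a new stepping-up lemma, the authors of~\cite{BHLW26} show that the first
bound holds for odd $k-t$ as well.

\subsection*{Organization}
Section~\ref{sec:k4} contains the whole proof of Theorem~\ref{thm:k4}.
Section~\ref{sec:general} turns that proof into a general lemma, from which
Theorems~\ref{thm:three} and~\ref{thm:half} are read off in
Section~\ref{sec:rules}. Theorem~\ref{thm:tower} is deduced in
Section~\ref{sec:tower}.


\section{The lower bound for \texorpdfstring{$r_3(K_4^-,K_n)$}{r3(K4-,Kn)}}
\label{sec:k4}

Let $Z$ be a uniformly random element of $\Sigma^M$, where $\Sigma$ is a finite
set. The bounded differences inequality~\cite{McDiarmid} states that if
changing one coordinate changes $f:\Sigma^M\to\mathbb{R}$ by at most $1$, then
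$\bbP[f(Z)\leq\bbE f(Z)-\lambda]\leq e^{-2\lambda^2/M}$ for all $\lambda\geq0$.
Taking $f$ to be the Hamming distance to a nonempty set $\cB\subseteq\Sigma^M$
and $\lambda=\bbE f(Z)$ gives
\begin{equation}
\label{eq:concentration}
    \bbP[Z\in\cB]\leq\exp\left(-\frac{2\,(\bbE\dist(Z,\cB))^2}{M}\right).
\end{equation}

Let $\ell$ be the least integer with $p:=4^{-\ell}\leq 1/(6n)$, so that
$p>1/(24n)$ and $\ell\geq\log_4 n$. Choose $\ell$ tournaments on $[N]$
uniformly and independently. \emph{Color a triple red if it is cyclic in more
than $2\ell/3$ of the tournaments, and blue otherwise.}

\begin{proposition}
\label{prop:red}
    This coloring never contains a red $K_4^-$.
\end{proposition}

\begin{proof}
    Consider triples $vxy$, $vxz$, $vyz$. In any tournament, two of $x,y,z$ are
    both in-neighbors or both out-neighbors of $v$, so at most two of the
    triples are cyclic. Hence one of the three is cyclic in at most $2\ell/3$
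    of the tournaments.
\end{proof}

\begin{lemma}
\label{lem:blue}
    A given $n$-set $W\subseteq[N]$ is a blue clique with probability at most
    $\exp(-\ell n^2/10^6)$.
\end{lemma}

\begin{proof}
    Record the directions of the arcs inside $W$ as a uniformly random string
    $Z\in\{0,1\}^M$, where $M=\ell\binom n2$. Let $\cB$ be the set of strings
    for which $W$ is a blue clique. It is nonempty, as transitive tournaments
    show.

    Call a triple in $W$ \emph{perfect} if it is cyclic in all $\ell$
    tournaments, and \emph{isolated} if it is perfect and shares no pair with
    another perfect triple in $W$. Let $Y$ be the number of isolated triples.
    To turn a perfect triple blue, we must reverse one of its arcs in at least
    $\ell/3$ of the tournaments. No two isolated triples share a pair, so
    \[
        \dist(Z,\cB)\geq \ell Y/3.
    \]

    In one random tournament, a triple is cyclic with probability $1/4$, even
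    after conditioning on the direction of one of its arcs. So a triple is
    perfect with probability $p$, and two triples sharing a pair are both
    perfect with probability $p^2$. Each triple shares a pair with fewer than
    $3n$ others, and is therefore isolated with probability at least
    $p-3np^2\geq p/2\geq 1/(48n)$. For large $n$, it follows that
    \[
        \bbE\dist(Z,\cB)\geq\frac{\ell}{3}\binom n3\frac{1}{48n}
        \geq\frac{\ell n^2}{1000}.
    \]
    Since $M\leq\ell n^2$, the lemma follows from~\eqref{eq:concentration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k4}]
    Take $N=\lfloor\exp(\ell n/10^6)\rfloor$. By Lemma~\ref{lem:blue}, the
    expected number of blue copies of $K_n$ is less than
    $N^n\exp(-\ell n^2/10^6)\leq1$. Some outcome thus has no blue $K_n$, and by
    Proposition~\ref{prop:red} it has no red $K_4^-$. Hence
    $r_3(K_4^-,K_n)>N=2^{\Omega(n\log n)}$.
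\end{proof}


\section{A general lemma for gaining a logarithm}
\label{sec:general}

The proof above used two facts about cyclic triangles: they never form a
$K_4^-$, and the event that a triple is cyclic is independent of any single
arc. We now state these two facts in general form.

Fix integers $2\leq d<k$ and a finite set $\Sigma$. A \emph{labeling} of an
ordered set assigns an element of $\Sigma$ to each of its $d$-subsets. A
\emph{rule on $d$-sets} is a nonempty set $\cP$ of labelings of $[k]$. Given a
labeling of $[N]$, we call a $k$-set $e\subseteq[N]$ \emph{good} if the labeling
induced on $e$ belongs to $\cP$, where $e$ is identified with $[k]$ in
increasing order. We say that
\begin{itemize}
    \item $\cP$ \emph{excludes} a $k$-graph $H$ if, for every $N$ and every
    labeling of $[N]$, the good $k$-sets contain no copy of $H$;
    \item $\cP$ is \emph{balanced} if, in a uniformly random member of $\cP$,
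    the label of each $d$-subset of $[k]$ is uniformly distributed on $\Sigma$.
\end{itemize}

\begin{lemma}
\label{lem:general}
    Let $H$ be a fixed $k$-graph with $m\geq1$ edges. If some balanced rule on
    $d$-sets excludes $H$, then
    \[
        r_k(H,K_n)\geq 2^{\Omega(n^{d-1}\log n)}.
    \]
\end{lemma}

\begin{proof}
    Put $h=\binom kd$, and let $\rho=|\cP|/|\Sigma|^h$ be the probability that
    a $k$-set is good in a uniformly random labeling. We have $0<\rho<1$, since
    $\cP$ is nonempty and excludes $H$. Because $\cP$ is balanced, this
    probability is still $\rho$ after conditioning on the label of one
    $d$-subset. Consequently, two $k$-sets with exactly $d$ common vertices are
    both good with probability $\rho^2$.

    Let $\ell$ be the least integer with $p:=\rho^\ell\leq1/(2hn)$, so that
    $p=\Theta(1/n)$ and $\ell=\Theta(\log n)$. Choose $\ell$ labelings of $[N]$
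    uniformly and independently. Color a $k$-set red if it fails to be good in
    fewer than $\ell/m$ of them, and blue otherwise. Any $m$ red edges have
    fewer than $\ell$ failures in total, so they are all good in one common
    labeling. Hence there is no red $H$.

    Now fix an $n$-set $W\subseteq[N]$. Let $Z\in\Sigma^M$, with
    $M=\ell\binom nd$, list all the labels inside $W$, and let $\cB$ be the set
    of values of $Z$ for which $W$ is a blue clique. We claim that
    \begin{equation}
    \label{eq:blue}
        \bbP[Z\in\cB]\leq\exp(-c\ell n^d)
    \end{equation}
    for a constant $c>0$. We may assume that $\cB$ is nonempty.

    Let $\cS$ be a maximal family of $k$-subsets of $W$ any two of which have
    at most $d$ common vertices. (When $d=k-1$, it consists of all the
    $k$-subsets.) Every $k$-subset of $W$ has at least $d+1$ vertices in some
    member of $\cS$, so
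    \[
        |\cS|\binom{k}{d+1}n^{k-d-1}\geq\binom nk,
        \qquad\text{which gives}\qquad |\cS|=\Omega(n^{d+1}).
    \]
    The members of $\cS$ containing a given $d$-set are disjoint outside it.
    Thus each member shares a $d$-set with at most $hn$ others.

    Call a member of $\cS$ \emph{perfect} if it is good in all $\ell$
    labelings, and \emph{isolated} if it is perfect and shares no $d$-set with
    another perfect member. Each member is isolated with probability at least
    $p-hnp^2\geq p/2$, so the number $Y$ of isolated members satisfies
    $\bbE Y=\Omega(n^d)$. To turn an isolated member blue, we must change at
    least $\ell/m$ labels on its $d$-subsets, and different isolated members
    have no $d$-subset in common. Therefore
    \[
        \bbE\dist(Z,\cB)\geq\frac{\ell}{m}\,\bbE Y=\Omega(\ell n^d).
    \]
    As $M\leq\ell n^d$, inequality~\eqref{eq:concentration}
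    gives~\eqref{eq:blue}.

    Finally, take $N=\lfloor\exp(c\ell n^{d-1})\rfloor$. The expected number of
    blue copies of $K_n$ is less than $N^n\exp(-c\ell n^d)\leq1$, and so
    $r_k(H,K_n)>N=2^{\Omega(n^{d-1}\log n)}$.
\end{proof}

\begin{remark*}
    Given a graph $G$, form a $3$-graph $L_G$ by adding one new vertex to all
    the edges of $G$. If the cyclic triangles of a tournament contain $L_G$,
    then the in- and out-neighborhoods of the new vertex give a bipartition of
    $G$. So Lemma~\ref{lem:general} also recovers the bound
    $r_3(L_G,K_n)\geq2^{\Omega(n\log n)}$ of Fox and
    He~\cite[Theorem~1.2]{FH21} for every fixed non-bipartite $G$.
\end{remark*}


\section{Two balanced rules and the proofs of Theorems~\ref{thm:three}
and~\ref{thm:half}}
\label{sec:rules}

It remains to supply one rule for each theorem. Both are essentially known.

\subsection{Three edges on \texorpdfstring{$k+1$}{k+1} vertices}

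Up to isomorphism there is only one $k$-graph with $k+1$ vertices and three
edges, and $r_k(k+1,3;n)$ is its Ramsey number against $K_n$. We exclude it
using directed simplices in higher-order tournaments; see~\cite{LT10,RRS18}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
    Take $d=k-1$ and $\Sigma=\{-1,1\}$. Given a labeling $\varphi$, declare
    $e=\{v_1<\dots<v_k\}$ good if $(-1)^i\varphi(e\setminus\{v_i\})$ has the
    same value for all $i\in[k]$. This rule consists of two labelings, each the
    negative of the other, so it is balanced.

    Let $U=\{u_1<\dots<u_{k+1}\}$. Whenever $U\setminus\{u_a\}$ is good, write
    $\sigma_a$ for the corresponding common value. Suppose that
    $U\setminus\{u_a\}$ and $U\setminus\{u_b\}$ are both good, with $a<b$.
    Their intersection omits the $(b-1)$st vertex of the first set and the
    $a$th vertex of the second, so
    \[
        (-1)^{b-1}\sigma_a=\varphi(U\setminus\{u_a,u_b\})=(-1)^a\sigma_b.
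    \]
    Thus $(-1)^a\sigma_a$ and $(-1)^b\sigma_b$ are opposite. Three signs cannot
    be pairwise opposite, so $U$ contains at most two good $k$-sets. Now apply
    Lemma~\ref{lem:general}.
\end{proof}

\subsection{The half-graph}

For even $k$, Mubayi and Suk~\cite{MS18} exclude $B^{(k)}$ by asking for a
proper edge-coloring of the graph $K_k$ with $k-1$ colors. We color ordered
pairs instead, which makes the parity of $k$ irrelevant.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
    Take $d=2$ and $\Sigma=[k-1]^2$, and write the label of a pair $u<v$ as
    $(\chi(u,v),\chi(v,u))$. Declare a $k$-set $e$ good if, for every $v\in e$,
    the map $\chi(v,\cdot)$ is a bijection from $e\setminus\{v\}$ to $[k-1]$.
    In a uniformly random member of this rule, the $k$ bijections are uniform
    and independent. Hence the rule is balanced.

    Suppose that $S\cup\{t\}$ is good for every $t\in T$, and let $s_*\in S$.
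    Then $\chi(s_*,\cdot)$ takes $k-2$ distinct values on $S\setminus\{s_*\}$,
    and it takes the one remaining value at every $t\in T$. Since
    $|T|=k-1\geq2$, the set $T\cup\{s_*\}$ is not good. So the rule excludes
    $B^{(k)}$, and Lemma~\ref{lem:general} applies.
\end{proof}


\section{Stepping up and the proof of Theorem~\ref{thm:tower}}
\label{sec:tower}

We quote two inequalities of Mubayi and Suk.

\begin{theorem}[{\cite[Theorems 7 and 8]{MS20a}}]
\label{thm:step}
    Let $k\geq6$ and $t\geq4$.
    \begin{enumerate}
        \item If $t\geq5$ or $k$ is even, then
        $r_k(k+1,t;2kn)>2^{r_{k-1}(k,t-1;n)-1}$.
        \item If $k$ is odd, then $r_k(k+1,4;4n^2)>2^{r_{k-1}(k,3;n)-1}$.
    \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
    Put $j=k-t+3\geq5$ and $R_i(n)=r_{j+i}(j+i+1,3+i;n)$ for $0\leq i\leq t-3$.
    Then $R_{t-3}(n)=r_k(k+1,t;n)$, while Theorem~\ref{thm:three} gives
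    $R_0(n)\geq\twr_2(\Omega(n^{k-t+1}\log n))$. By Theorem~\ref{thm:step} and
    monotonicity in $n$,
    \[
        R_i(n)>2^{R_{i-1}(\lfloor n/(2k)\rfloor)-1}
        \qquad (1\leq i\leq t-3),
    \]
    except when $i=1$ and $k-t$ is odd, in which case we have
    $R_1(n)>2^{R_0(\lfloor\sqrt n/2\rfloor)-1}$. Each of the $t-3$ steps raises
    the tower by one level. At the top of the tower, the exceptional step
    halves the power of $n$, and every other change is absorbed by the implicit
    constant.
\end{proof}


\end{document}
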